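\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\N}{\mathcal N}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\fee}{\varphi}
\newcommand{\ten}{\otimes}
\newcommand{\vten}{\mathbin{\bar\otimes}}
\newcommand{\id}{\iota}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An entropic uncertainty principle for arbitrary locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the entropic uncertainty principle of Crann and Kalantar from unimodular to arbitrary locally compact quantum groups. The inequality holds for all normal states, also in the presence of quantum memory. The trace on $\mathcal B(L^2(\G))$ is replaced by the weight whose density is the spatial derivative of the left Haar weight with respect to the right one. Without memory, we obtain a remainder term and determine all states of finite entropy that give equality. Such states exist precisely when $\G$ has a normal idempotent state. The constant is optimal whenever the reduced $C^*$-algebra of $\G$ or of its dual has an idempotent state. This covers all co-amenable quantum groups and their duals.
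\end{abstract}

\maketitle

\section{Introduction}

Hirschman \cite{Hir} expressed the uncertainty principle on $\R$ as the inequality $H(|f|^2)+H(|\hat f|^2)\geq0$ for unit vectors $f$, and Beckner \cite{Bec} later found the best constant. Frank and Lieb \cite{FL} showed that for a mixed state $\rho$ the right-hand side of Hirschman's inequality can be replaced by the von Neumann entropy of $\rho$. Crann and Kalantar \cite[Theorem 2.4]{CK} then proved
\begin{equation}\label{CKineq}
H(\om,\fee)+H(\hat\om,\hat\fee)\geq H(\rho,\tr)
\end{equation}
for every \emph{unimodular} locally compact quantum group $\G$, meaning that its left and right Haar weights are equal and tracial. Here $\rho$ is a normal state on $\mathcal B(L^2(\G))$, and $\om,\hat\om$ are its restrictions to $L^\infty(\G)$ and $L^\infty(\hat\G)$, assumed to have finite entropy. Outside this class they obtained an inequality for vector states on groups, and they asked how far (\ref{CKineq}) extends to non-unimodular quantum groups.

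Later work on quantum groups has concentrated on pure states. Liu and Wu \cite{LW} identified the pure minimizers in the unimodular case as bi-shifts of biprojections. Jiang, Liu and Wu \cite{JLW} proved a support inequality for all locally compact quantum groups, and an entropic inequality for single functions on compact and on discrete quantum groups. Recently Wu and Yang \cite{WY1,WY2} computed sharp Hausdorff--Young constants for several classes of Lie groups and quantum groups. Those constants concern single functions and are independent of what follows. For mixed states, Petz \cite{P2} and Gao, Junge and LaRacuente \cite{GJL} obtained entropy inequalities from commuting squares of conditional expectations. Such expectations are not available for a general quantum group.

In this paper we answer the question of \cite{CK}. For \emph{every} locally compact quantum group and every normal state we prove
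\begin{equation}\label{main}
H(\om,\fee)+H(\hat\om,\hat\fee)\geq H(\rho,\tr_K),\qquad K=\frac{d\fee}{d\psi'}=\frac{d\hat\fee}{d\hat\psi'},
\end{equation}
together with a version with quantum memory in the sense of \cite{BCCRR} (Theorem \ref{theorem}). The right-hand side equals $H(\rho,\tr)+\rho(\log K)$ when $\log K$ is $\rho$-integrable, and $K=1$ in the unimodular case. For non-unimodular groups, (\ref{main}) improves the inequality of \cite{CK} already on vector states.

We then give a remainder term and describe all cases of equality, pure or mixed (Theorems \ref{remainder} and \ref{equality}). In the last section we show that no positive constant can be added to the right-hand side of (\ref{main}) if $C_0(\G)$ or $C_0(\hat\G)$ has an idempotent state (Theorem \ref{optimal}). This includes all locally compact groups, their duals, and all compact and discrete quantum groups. We do not settle optimality without this hypothesis.

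Our proof follows the scheme of Petz \cite{P2}, a chain rule followed by monotonicity, with an operator-valued weight in place of a conditional expectation. That $L^\infty(\G)$ and $L^\infty(\hat\G)$ form a commuting square in such a sense goes back to Vaes and Van Daele \cite{VV}. We derive the form that we need.

We now fix notation and list the facts from \cite{KV,KV2} that will be used. Let $\G=(M,\Gamma,\fee,\psi)$ be a locally compact quantum group. Let $\Hs=L^2(\G)$ be the GNS space of $\fee$, with GNS map $\Lambda$ on $\N_\fee=\{x:\fee(x^*x)<\infty\}$ and modular data $J,\nabla,\sigma$. The dual $\hat\G=(\hat M,\hat\Gamma,\hat\fee,\hat\psi)$ acts on the same space, and its objects carry a hat. Inner products are linear in the first variable, $\om_{\alpha,\beta}=\la\,\cdot\,\alpha,\beta\ra$ and $\om_\alpha=\om_{\alpha,\alpha}$. With $\Sigma$ the flip, the fundamental unitary $W\in M\vten\hat M$ satisfies
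\[
\Gamma(x)=W^*(1\ten x)W,\qquad \hat\Gamma^{\rm op}(y)=W(y\ten1)W^*,\qquad \hat W=\Sigma W^*\Sigma .
\]
The regular representations are $\lambda(f)=(f\ten\id)(W)$ and $\hat\lambda(\hat f)=(\id\ten\hat f)(W^*)$. The unitary antipodes are $R(x)=\hat Jx^*\hat J$ and $\hat R(y)=Jy^*J$, and we normalize $\psi=\fee\circ R$ and $\hat\psi=\hat\fee\circ\hat R$. Let $\delta$ be the modular element, $\tau$ the scaling group, $P$ its canonical implementation, and $\nu$ the scaling constant. Then $\hat P=P$, $\hat\nu=\nu^{-1}$, and
\begin{gather}
(\hat J\ten J)W(\hat J\ten J)=W^*,\qquad \hat JJ=\nu^{i/4}J\hat J,\label{JJ}\\
[D\psi:D\fee]_t=\nu^{it^2/2}\delta^{it},\qquad \hat\nabla^{it}=P^{it}J\delta^{it}J,\qquad \hat\nabla^{it}\nabla^{is}=\nu^{ist}\nabla^{is}\hat\nabla^{it}.\label{modular}
\end{gather}
Every such formula has a dual version.

For $\hat f\in\hat M_*$ and $v\in\Hs$, the Plancherel theorem takes the form
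\begin{equation}\label{planch}
\hat\lambda(\hat f)\in\N_\fee\ \text{ and }\ \Lambda(\hat\lambda(\hat f))=v
\quad\Longleftrightarrow\quad
\hat f(y^*)=\la v,\hat\Lambda(y)\ra\ \text{ for all }y\in\N_{\hat\fee}.
\end{equation}
The implication $\Leftarrow$ is the definition of the dual weight together with biduality. For $\Rightarrow$, recall that $\hat\Lambda$ has a core of elements $y=\lambda(f)$ with $f(x^*)=\la\hat\Lambda(y),\Lambda(x)\ra$ on $\N_\fee$. For these, $\hat f(y^*)=\overline{f(\hat\lambda(\hat f)^*)}=\la v,\hat\Lambda(y)\ra$.

The reduced $C^*$-algebra $C_0(\G)$ is the norm closure of $\hat\lambda(\hat M_*)$. Its dual is a Banach algebra under convolution $*$ and contains $M_*$ as an ideal. The map $\lambda$ extends to an injective contractive homomorphism on $C_0(\G)^*$, continuous from the weak* to the weak operator topology. A state $h$ on $C_0(\G)$ is \emph{idempotent} if $h*h=h$, and then $\lambda(h)$ is a non-zero projection. The quantum group is \emph{co-amenable} if $C_0(\G)$ has a co-unit, which is an idempotent state.

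For spatial derivatives and operator-valued weights we refer to \cite{C,Haa,Tak}. We put $\psi'(x')=\psi(Jx'^*J)$ on $M'$, and define $\hat\psi'$ on $\hat M'$ likewise. Weights are normal and semi-finite but need not be faithful. The standard facts that we quote reduce to the faithful case by adding a weight carried by the complement of the support.

Let $N$ be a von Neumann algebra in standard form and $\chi$ a weight on $N$. Let $\om\in N_*^+$ have support $s(\om)$ and vector $\xi_\om$ in the natural cone. The relative modular operator $\Delta=\Delta_{\chi,\om}$ on $\overline{N\xi_\om}$ is defined by
\[
\|\Delta^{1/2}x\xi_\om\|^2=\chi(xs(\om)x^*)\qquad(x^*\in\N_\chi),
\]
where these vectors form a core for $\Delta^{1/2}$. When $\om$ is a state, let $X(\om,\chi)$ be a random variable in $[-\infty,\infty)$ whose law is the spectral measure of $\log\Delta$ at $\xi_\om$. The \emph{entropy} of $\om$ with respect to $\chi$ is
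\[
H(\om,\chi)=\begin{cases}\E X(\om,\chi)\in[-\infty,\infty)&\text{if }\E X(\om,\chi)^+<\infty,\\ +\infty&\text{otherwise.}\end{cases}
\]
This is minus the relative entropy, and it agrees with the definitions in \cite{CK} whenever those are finite. A sum of entropies is $+\infty$ if one of its terms is. Under tensor products the variables $X$ add as independent summands. For faithful $\chi$ we have $\E e^{itX}=\om([D\chi:D\om]_t)$. Jensen's inequality gives
\begin{equation}\label{jensen}
H(\om,\chi)\leq\log\chi(s(\om)).
\end{equation}

We identify normal states on $\BH$ with their density operators, and write $\theta_\zeta=|\zeta\ra\la\zeta|$. A normal weight on $\BH$ is determined by its values on the $\theta_\zeta$. For a positive self-adjoint operator $B$, let $\tr_B$ be the weight with $\tr_B(\theta_\zeta)=\|B^{1/2}\zeta\|^2$, this being $\infty$ off the domain. In the Hilbert--Schmidt standard form, $\Delta_{\tr_B,\rho}$ is left multiplication by $B$ times right multiplication by $\rho^{-1}$. Hence $H(\rho,\tr_B)=H(\rho,\tr)+\rho(\log B)$ whenever $\rho(|\log B|)<\infty$.

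\section{The Uncertainty Principle}

We study entropy through the function
\[
F_{\om,\chi}(t)=\la\Delta(\Delta+e^t)^{-1}\xi_\om,\xi_\om\ra\qquad(t\in\R).
\]
The form $\|\xi_\om-\zeta\|^2+e^{-t}\|\Delta^{1/2}\zeta\|^2$ has minimum $F_{\om,\chi}(t)$, attained at $\zeta=e^t(e^t+\Delta)^{-1}\xi_\om$. Restricting to the core, and replacing $x$ by $xs(\om)$, gives the variational formula (cf. \cite{Kos})
\begin{equation}\label{var}
F_{\om,\chi}(t)=\inf_{x\in N}\big\{\|(1-x)\xi_\om\|^2+e^{-t}\chi(xx^*)\big\}.
\end{equation}
For a state, $F_{\om,\chi}(t)=\mathbb P(X+L>t)$, where $L$ is independent of $X=X(\om,\chi)$ and has the symmetric law $\mathbb P(L>u)=(1+e^u)^{-1}$. Thus $H(\om,\chi)<\infty$ if and only if $F_{\om,\chi}$ is integrable on $(0,\infty)$, and in that case
\begin{equation}\label{layer}
H(\om,\chi)=\int_0^\infty F_{\om,\chi}(t)\,dt-\int_{-\infty}^0(1-F_{\om,\chi}(t))\,dt .
\end{equation}

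\begin{lem}\label{basic} Let $\om,\om'$ be normal states and $\chi$ a weight on $N$.
\begin{enumerate}
\item[(i)] If $\Theta:N_1\to N$ is normal, unital and completely positive, and $\chi_1$ is a weight on $N_1$ with $\chi\circ\Theta\leq\chi_1$, then $F_{\om,\chi}\leq F_{\om\circ\Theta,\chi_1}$. Hence $H(\om,\chi)\leq H(\om\circ\Theta,\chi_1)$.
\item[(ii)] $|F_{\om,\chi}^{1/2}-F_{\om',\chi}^{1/2}|\leq\|\om-\om'\|^{1/2}$.
\item[(iii)] If $\om\leq C\chi$, then $1-F_{\om,\chi}(t)\leq Ce^t$. Hence $H(\om,\chi)>-\infty$.
\item[(iv)] If $w\in N^+$, $\chi(w)<\infty$ and $\om(p)\leq\|pwp\|$ for all projections $p\in N$, then $F_{\om,\chi}(t)\leq2\chi(w)^{1/2}e^{-t/2}$. Hence $H(\om,\chi)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof} For (i), take $x=\Theta(z)$ in (\ref{var}) and use the Kadison--Schwarz inequality.

For (ii), put $\om''=\om+(\om'-\om)_+$, which dominates both $\om$ and $\om'$. Then $F_{\om',\chi}\leq F_{\om'',\chi}$ by (\ref{var}), and $\xi_\om=c\xi_{\om''}$ for a contraction $c\in N$. We have
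\[
(1-xc)\xi_{\om''}=(\xi_{\om''}-\xi_\om)+(1-x)\xi_\om,\qquad \chi(xcc^*x^*)\leq\chi(xx^*).
\]
So $F_{\om'',\chi}^{1/2}\leq F_{\om,\chi}^{1/2}+\|\xi_{\om''}-\xi_\om\|$. The last term is at most $\|\om-\om'\|^{1/2}$ by the Powers--St\o rmer inequality. Now exchange $\om$ and $\om'$.

For (iii), note that $F_{\om,\chi}(t)\geq F_{\om,\om/C}(t)=(1+Ce^t)^{-1}$. For (iv), the projection $x=1_{(\eps,\infty)}(w)$ gives $F_{\om,\chi}(t)\leq\eps+e^{-t}\chi(w)/\eps$, and we optimize in $\eps$.\end{proof}

The next lemma is one half of the chain rule. The entropies in it may be infinite, so we prove an estimate for a single copy and pass to tensor powers, as in the quantum Stein lemma \cite{HP}.

\begin{lem}\label{chain} Let $T$ be a normal faithful semi-finite operator-valued weight from a von Neumann algebra $\tilde N$ to a subalgebra $N$. Let $\chi$ be a weight on $N$, $\rho$ a normal state on $\tilde N$, and $\rho_0=\rho|_N$. Then
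\[
H(\rho,\chi\circ T)\leq H(\rho_0,\chi)+H(\rho,\rho_0\circ T).
\]
\end{lem}

\begin{proof} We may assume that neither term on the right is $+\infty$. Write $F=F_{\rho,\chi\circ T}$, $F_1=F_{\rho_0,\chi}$, $F_2=F_{\rho,\rho_0\circ T}$ and $\xi=\xi_\rho$. We claim that
\begin{equation}\label{oneshot}
F(s+t+3r)\leq3F_1(s)+3F_2(t)+20e^{-r}\qquad(s,t,r\in\R).
\end{equation}
Put $\eps=e^{-r}$, and let $F_1(s)<f_1\leq2$ and $F_2(t)<f_2\leq2$. By (\ref{var}) there are $y\in N$ and $x\in\tilde N$ with
\[
\|(1-y)\xi\|^2\leq f_1,\quad\chi(yy^*)\leq2e^s,\qquad\|(1-x)\xi\|^2\leq f_2,\quad\rho_0(T(xx^*))\leq2e^t .
\]
Consider the spectral projections $q=1_{(\eps,\infty)}(yy^*)$ and $p=1_{[0,e^t/\eps]}(T(xx^*))$ in $N$. Since $\|(1-q)y\|\leq\sqrt\eps$, we have $\|(1-q)\xi\|\leq\sqrt{f_1}+\sqrt\eps$. Markov's inequality gives $\chi(q)\leq2e^s/\eps$ and $\|(1-p)\xi\|^2\leq2\eps$.

Let $z=qpx$. Then $T(zz^*)=qp\,T(xx^*)\,pq\leq(e^t/\eps)q$, so $\chi(T(zz^*))\leq2e^{s+t}/\eps^2$. Also $1-z=(1-q)+q(1-p)+qp(1-x)$, so
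\[
\|(1-z)\xi\|^2\leq\big(\sqrt{f_1}+\sqrt{f_2}+(1+\sqrt2)\sqrt\eps\big)^2\leq3f_1+3f_2+18\eps .
\]
Inserting $z$ in (\ref{var}) proves (\ref{oneshot}).

Taking $s=t=r$ shows that $F$ is integrable on $(0,\infty)$, so $H(\rho,\chi\circ T)<\infty$. Next apply (\ref{oneshot}) to $\rho^{\ten n}$, $\chi^{\ten n}$ and $T^{\ten n}$. Composition with operator-valued weights respects tensor products \cite[II, Theorem 5.5]{Haa}, so the three random variables become sums of $n$ independent copies of the original ones. Fix real numbers $\ell_1>H(\rho_0,\chi)$, $\ell_2>H(\rho,\rho_0\circ T)$ and $\ell>0$, and take $(s,t,r)=n(\ell_1,\ell_2,\ell)$. By the law of large numbers, the right-hand side of (\ref{oneshot}) tends to $0$. The left-hand side would tend to $1$ if $H(\rho,\chi\circ T)>\ell_1+\ell_2+3\ell$. The lemma follows.\end{proof}

We now turn to $\G$. The right fundamental unitary $V=(\hat J\ten\hat J)\hat W(\hat J\ten\hat J)\in\hat M'\vten M$ defines an action
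\[
\Gamma^r(z)=V(z\ten1)V^*\qquad(z\in\BH),
\]
which extends $\Gamma$ and has fixed point algebra $\hat M$. By \cite[Proposition 1.3]{V}, integrating an action against the appropriate Haar weight gives a normal faithful operator-valued weight onto the fixed points. So $T=(\id\ten\fee)\Gamma^r$ is such a weight from $\BH$ to $\hat M$. Left invariance gives $T(x)=\fee(x)1$ for $x\in M^+$.

For $\eta,\zeta\in\Hs$ put $m(\eta,\zeta)=(\om_{\eta,\zeta}\ten\id)(V^*)\in M$. Then
\begin{equation}\label{mm}
(\om_\eta\ten\id)\Gamma^r(\theta_\zeta)=m(\eta,\zeta)^*m(\eta,\zeta).
\end{equation}

\begin{lem}\label{weight}
\begin{enumerate}
\item[(i)] For all $\eta,\zeta\in\Hs$,
\[
\om_\eta(T(\theta_\zeta))^{1/2}=\sup\{|\la y\hat J\zeta,\hat J\eta\ra|:y\in\hat M,\ \hat\psi(y^*y)\leq1\}.
\]
\item[(ii)] Let $\hat\om$ be a normal state on $\hat M$ and $B=d\hat\om/d\hat\psi'$. There are a vector $\eta$ representing $\hat\om$ and a scalar $c$ of modulus one such that $m(\eta,\zeta)\in\N_\fee$ exactly when $\zeta\in\mathcal D(B^{1/2})$, and then $\Lambda(m(\eta,\zeta))=cJB^{1/2}\zeta$.
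\item[(iii)] $T$ is semi-finite, and $\chi\circ T=\tr_{d\chi/d\hat\psi'}$ for every weight $\chi$ on $\hat M$.
\item[(iv)] The operator $K=d\hat\fee/d\hat\psi'$ satisfies $K^{it}=\nu^{it^2/2}P^{-it}\nabla^{it}\hat\nabla^{it}$, and it equals $d\fee/d\psi'$.
\end{enumerate}
\end{lem}

\begin{proof} By (\ref{JJ}), $V^*=(\hat JJ\ten1)\hat W(J\hat J\ten1)$. Hence $m(\eta,\zeta)=\hat\lambda(\om_{J\hat J\eta,J\hat J\zeta})$. The map $\Lambda_1(y)=J\hat\Lambda(JyJ)$ is a GNS map for $\hat\psi$. Its modular conjugation is $J\hat JJ$, a scalar multiple of $\hat J$. Substituting $JyJ$ for $y$ in (\ref{planch}), we see that $m(\eta,\zeta)$ lies in $\N_\fee$ with $\Lambda(m(\eta,\zeta))=Jv$ if and only if
\begin{equation}\label{riesz}
\la y\hat J\zeta,\hat J\eta\ra=\la\Lambda_1(y),v\ra\qquad(y\in\N_{\hat\psi}).
\end{equation}
Together with (\ref{mm}), this proves (i).

For (ii), let $\eta$ represent $\hat\om$ in the natural cone of $(\hat\psi,\Lambda_1)$. Then $\Lambda_1(\N_{\hat\psi})$ is a core for $B^{1/2}$. Up to constant phases, $\hat J\eta=\eta$ and $y^*\eta=\hat JB^{1/2}\Lambda_1(y)$. So the left-hand side of (\ref{riesz}) is a constant phase times $\la B^{1/2}\Lambda_1(y),\zeta\ra$, and (ii) follows.

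By (ii) and (\ref{mm}), the formula in (iii) holds for all normal states $\chi$. Connes \cite[Corollary 16]{C} constructs a semi-finite operator-valued weight from $\BH$ to $\hat M$ for which it holds for all weights. The two agree after composition with every normal state, so they are equal.

Finally, $\hat JK\hat J=(d\hat\psi/d\hat\fee')^{-1}$. The dual form of (\ref{modular}) therefore gives
\[
K^{it}=\hat J[D\hat\psi:D\hat\fee]_t\hat\nabla^{it}\hat J=\nu^{it^2/2}\hat J\hat\delta^{it}\hat J\,\hat\nabla^{it}=\nu^{it^2/2}P^{-it}\nabla^{it}\hat\nabla^{it}.
\]
In the same way $(d\fee/d\psi')^{it}=\nu^{-it^2/2}P^{-it}\hat\nabla^{it}\nabla^{it}$. This equals $K^{it}$ by the last relation in (\ref{modular}).\end{proof}

From now on, $\om$ and $\hat\om$ denote the restrictions to $M$ and $\hat M$ of a normal state $\rho$ on $\BH$.

\begin{thm}\label{theorem} Let $\G$ be a locally compact quantum group. Every normal state $\rho$ on $\BH$ satisfies
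\[
H(\om,\fee)+H(\hat\om,\hat\fee)\geq H(\rho,\tr_K).
\]
More generally, let $A$ be a von Neumann algebra, $\rho$ a normal state on $\BH\vten A$, and $\gamma=\rho|_A$. Then
\[
H(\rho|_{M\vten A},\fee\ten\gamma)+H(\rho|_{\hat M\vten A},\hat\fee\ten\gamma)\geq H(\rho,\tr_K\ten\gamma).
\]
\end{thm}

\begin{proof} It suffices to prove the second statement. Let $T_A=(\id\ten\fee\ten\id)(\Gamma^r\ten\id)$ be the operator-valued weight from $\BH\vten A$ to $\hat M\vten A$ associated with the amplified action. It is semi-finite because $T$ is, and Lemma \ref{weight} gives
\[
(\hat\fee\ten\gamma)\circ T_A=\hat\fee\circ T\circ(\id\ten\gamma)=\tr_K\ten\gamma .
\]
Put $\rho_0=\rho|_{\hat M\vten A}$. By Lemma \ref{chain},
\[
H(\rho,\tr_K\ten\gamma)\leq H(\rho_0,\hat\fee\ten\gamma)+H(\rho,\rho_0\circ T_A).
\]
The strong form of left invariance \cite[Proposition 3.1]{KV2} states that $T_A(x)=1\ten(\fee\ten\id)(x)$ for positive $x\in M\vten A$. Thus $\rho_0\circ T_A$ restricts to $\fee\ten\gamma$ on $M\vten A$. Lemma \ref{basic}(i), applied to the inclusion of this subalgebra, gives $H(\rho,\rho_0\circ T_A)\leq H(\rho|_{M\vten A},\fee\ten\gamma)$.\end{proof}

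\begin{remark}\label{anyweight} If $\G$ is unimodular, then $K=1$ and we recover (\ref{CKineq}). The proof also applies with $\hat\fee$ replaced by any weight $\chi$ on $\hat M$ and $K$ replaced by $d\chi/d\hat\psi'$.\end{remark}

\section{Special Cases and Equality}

Combining Theorem \ref{theorem} with (\ref{jensen}) extends the support inequality \cite[Theorem 3.1]{CK} from compact quantum groups of Kac type to the general case.

\begin{cor} For every locally compact quantum group and every normal state $\rho$ on $\BH$,
\[
\fee(s(\om))\,\hat\fee(s(\hat\om))\geq e^{H(\rho,\tr_K)}.
\]
\end{cor}

\begin{cor}\label{groups} Let $G$ be a locally compact group with left Haar measure $\mu_G$, modular function $\Delta_G$, right Haar measure $\mu_G^r=\Delta_G^{-1}\mu_G$, and Plancherel weight $\hat\fee$. Every normal state $\rho$ on $\mathcal B(L^2(G))$ satisfies
\[
H(\om,\mu_G)+H(\hat\om,\hat\fee)\geq H(\rho,\tr_{\Delta_G})\qquad\text{and}\qquad H(\om,\mu_G^r)+H(\hat\om,\hat\fee)\geq H(\rho,\tr).
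\]
\end{cor}

\begin{proof} Here $\hat\psi=\hat\fee$, so $K=\hat\nabla=\Delta_G$. For the second inequality, apply Remark \ref{anyweight} to the dual quantum group with $\chi=\psi=\mu_G^r$. This weight is a trace, so $d\psi/d\psi'=1$.\end{proof}

For a vector state $\om_\xi$ with $\|\Delta_G^{-1/2}\xi\|<\infty$, the first lower bound is $\int|\xi|^2\log\Delta_G\,d\mu_G$. By Jensen's inequality it is at least the bound $-\log\|\Delta_G^{-1/2}\xi\|^2$ of \cite[Theorem 4.1]{CK}. It is strictly larger unless $\Delta_G$ is essentially constant on $\{\xi\neq0\}$.

We return to a general $\G$. Call $\rho$ \emph{admissible} if $H(\om,\fee)$ and $H(\hat\om,\hat\fee)$ are both finite, and define its \emph{deficit} by
\[
d(\rho)=H(\om,\fee)+H(\hat\om,\hat\fee)-H(\rho,\tr_K)\in[0,\infty].
\]

\begin{lem}\label{deficit} If $\rho$ is admissible, then
\[
d(\rho)=H(\om,\fee)-H(\rho,\hat\om\circ T)=\int_\R\big(F_{\om,\fee}(t)-F_{\rho,\hat\om\circ T}(t)\big)\,dt .
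\]
\end{lem}

\begin{proof} Let $X=X(\hat\om,\hat\fee)$, $Y=X(\rho,\hat\om\circ T)$ and $Z=X(\rho,\tr_K)$, with characteristic functions $\Phi_X,\Phi_Y,\Phi_Z$. The variable $X$ is integrable, and the proof of Theorem \ref{theorem} shows that $Y^+$ and $Z^+$ are integrable. In view of (\ref{layer}), it is enough to prove $\E Z=\E X+\E Y$. If $\E Y=-\infty$, this is Lemma \ref{chain}. So assume that $Y$ is integrable.

Let $B=d\hat\om/d\hat\psi'$. Its support is $s(\hat\om)\geq s(\rho)$, and we take imaginary powers on supports. Put
\[
u_t=[D\hat\fee:D\hat\om]_t=K^{it}B^{-it},\qquad \Xi_t=B^{it}\rho^{1/2-it}.
\]
In the Hilbert--Schmidt inner product,
\[
\Phi_X(t)=\la u_t\Xi_0,\Xi_0\ra,\qquad\Phi_Y(t)=\la\Xi_t,\Xi_0\ra,\qquad\Phi_Z(t)=\la u_t\Xi_t,\Xi_0\ra .
\]
Therefore, as $t\to0$,
\[
|\Phi_Z-\Phi_X-\Phi_Y+1|=|\la\Xi_t-\Xi_0,u_t^*\Xi_0-\Xi_0\ra|\leq2(1-\mathrm{Re}\,\Phi_X)^{1/2}(1-\mathrm{Re}\,\Phi_Y)^{1/2}=o(t).
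\]
Thus $\Phi_Z(t)=1+it(\E X+\E Y)+o(t)$. It follows that the averages of independent copies of $Z$ converge in probability to $\E X+\E Y$. By the law of large numbers they converge to $\E Z$.\end{proof}

For $\kappa\in\BH_*$ and $f\in M_*$, define $\kappa\lhd f=(\kappa\ten f)\circ\Gamma^r$. If $\kappa$ and $f$ are states, then $\kappa\lhd f$ restricts to $\kappa|_{\hat M}$ on $\hat M$ and to $\kappa|_M*f$ on $M$. The map $\Theta=(\kappa\ten\id)\Gamma^r$ satisfies $\fee\circ\Theta=\kappa\circ T$, so Lemma \ref{basic}(i) gives
\begin{equation}\label{reverse}
F_{f,\fee}\leq F_{\kappa\lhd f,\,\chi\circ T}\qquad\text{whenever }\chi\geq\kappa|_{\hat M}.
\end{equation}

The next estimate adapts to weights the resolvent method of Petz \cite{P1} and of Carlen and Vershynina \cite{CV}. Its form parallels the universal recovery bounds of \cite{JRSWW}.

\begin{thm}\label{remainder} Let $\rho$ be admissible, and let $B$ and $\eta$ be associated with $\hat\om$ as in Lemma \ref{weight}(ii). Then
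\[
d(\rho)\geq\frac\pi8\int_\R\big\|B^{is}\rho B^{-is}-\om_\eta\lhd(\om\circ\sigma_{-s})\big\|_1^2\,\frac{ds}{\cosh^2\pi s}.
\]
\end{thm}

\begin{proof} Since $\tr_B=\hat\om\circ T$ restricts to $\fee$ on $M$, the formula
\[
U(J\Lambda(x^*))=B^{1/2}x\qquad(x^*\in\N_\fee)
\]
defines a linear isometry $U$ from $\Hs$ into the Hilbert--Schmidt operators. We claim that
\begin{equation}\label{UU}
(U\zeta)(U\zeta)^*=\om_\eta\lhd\om_\zeta\qquad(\zeta\in\Hs).
\end{equation}
By continuity we may take $\zeta=J\Lambda(x^*)$ and test on $\theta_v$ with $v\in\mathcal D(B^{1/2})$. Put $m=m(\eta,v)$. Lemma \ref{weight}(ii) and the identity $x^*J\Lambda(m)=JmJ\Lambda(x^*)$ give
\[
\|(U\zeta)^*v\|=\|x^*B^{1/2}v\|=\|x^*J\Lambda(m)\|=\|m\zeta\|.
\]
By (\ref{mm}), this proves (\ref{UU}).

Write $\xi=\xi_\om$, $\Xi=\rho^{1/2}$, $\Delta_0=\Delta_{\fee,\om}$, $\Delta_1=\Delta_{\tr_B,\rho}$, and $k(u)=(2\cosh(u/2))^{-1}$. Fix $t$, and let $x^*\in\N_\fee$ with $x=xs(\om)$. Then
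\[
\Delta_0^{1/2}x\xi=J\Lambda(x^*),\qquad\Delta_1^{1/2}x\Xi=B^{1/2}xs(\rho).
\]
We complete the square in the form defining $F_{\rho,\tr_B}(t)$. Its minimizer $\zeta_1$ satisfies $e^{-t/2}\Delta_1^{1/2}\zeta_1=k(\log\Delta_1-t)\Xi$, and this vector is orthogonal to $B^{1/2}x(1-s(\rho))$. We obtain
\begin{align*}
\|(1-x)\xi\|^2+e^{-t}\fee(xx^*)&=\|\Xi-x\Xi\|_2^2+e^{-t}\|B^{1/2}x\|_2^2\\
&\geq F_{\rho,\tr_B}(t)+\big\|e^{-t/2}U\Delta_0^{1/2}x\xi-k(\log\Delta_1-t)\Xi\big\|_2^2 .
\end{align*}
Along a minimizing sequence for the left-hand side, $e^{-t/2}\Delta_0^{1/2}x\xi$ converges to $k(\log\Delta_0-t)\xi$. Hence
\[
F_{\om,\fee}(t)-F_{\rho,\tr_B}(t)\geq\big\|Uk(\log\Delta_0-t)\xi-k(\log\Delta_1-t)\Xi\big\|_2^2 .
\]
Now integrate over $t$. Since $\int k(u)e^{isu}du=\pi/\cosh\pi s$, Lemma \ref{deficit} and the vector-valued Plancherel theorem on $\R$ give
\[
d(\rho)\geq\frac\pi2\int_\R\|U\Delta_0^{is}\xi-\Delta_1^{is}\Xi\|_2^2\,\frac{ds}{\cosh^2\pi s}.
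\]
The vector $\Delta_0^{is}\xi$ represents $\om\circ\sigma_{-s}$, and $\Delta_1^{is}\Xi=B^{is}\rho^{1/2-is}$. It remains to use (\ref{UU}) and the inequality $\|z_1z_1^*-z_2z_2^*\|_1\leq2\|z_1-z_2\|_2$ for Hilbert--Schmidt unit vectors.\end{proof}

We also need a standard averaging argument.

\begin{lem}\label{cesaro} Let $\mu$ be a normal state on $M$, and suppose that the projection $Q$ onto the fixed vectors of $\lambda(\mu)$ is non-zero. Then $Q=\lambda(h)$ for a normal idempotent state $h$, and $\mu*h=h$.\end{lem}

\begin{proof} Let $h$ be a weak* cluster point of $\frac1n\sum_{j=1}^n\mu^{*j}$ in $C_0(\G)^*$. The mean ergodic theorem gives $\lambda(h)=Q$. So $h$ is positive of norm one. Injectivity of $\lambda$ gives $h*h=h=\mu*h$. Finally $h\in M_*$, because $M_*$ is an ideal.\end{proof}

\begin{thm}\label{equality} For an admissible state $\rho$, the following are equivalent:
\begin{enumerate}
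\item[(a)] $d(\rho)=0$;
\item[(b)] $\rho=\kappa\lhd f$ for normal states $\kappa$ on $\BH$ and $f$ on $M$ with $\kappa|_M*f=f$;
\item[(c)] $\rho=\kappa\lhd f$ for normal states $\kappa,f$ such that $\kappa|_M*h=h$ and $h*f=f$ for some normal idempotent state $h$ on $M$.
\end{enumerate}
\end{thm}

\begin{proof} Assume (a). The integrand in Theorem \ref{remainder} is continuous, so it vanishes at $s=0$. Thus $\rho=\om_\eta\lhd\om$, and restricting to $M$ gives (b).

Assume (b). Then $\om=f$ and $\hat\om=\kappa|_{\hat M}$. By (\ref{reverse}), the integrand in Lemma \ref{deficit} is non-positive, so (a) holds. Moreover, with $\mu=\kappa|_M$ we have $\lambda(\mu)\lambda(f)=\lambda(f)\neq0$. Lemma \ref{cesaro} provides $h$ with $\mu*h=h$ and $\lambda(h)\lambda(f)=\lambda(f)$. This gives (c).

Finally, (c) implies (b), since $\kappa|_M*f=\kappa|_M*h*f=h*f=f$.\end{proof}

\begin{remark} Normal idempotent states are the open compact quantum quasi-subgroups of \cite{KS}. For a group $G$ they are the normalized Haar measures of compact open subgroups $G_0$. Condition (c) then says that $\kappa$ is a state on $L^2(G_0)$ and that the density $f$ is constant on the cosets $G_0g$. The state $\rho$ is the average of the right translates of $\kappa$ against $f$.\end{remark}

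\section{Optimality of the Constant}

When there is no normal idempotent state, Theorem \ref{equality} shows that $d(\rho)>0$ for every admissible $\rho$. To make $d(\rho)$ small we use states $\om_\eta\lhd f$ for which $\om_\eta|_M*f$ is close to $f$. Entropy is not norm continuous, so we must also control the tails of these states. We do this by compressing with a fixed element $a\in M$.

We use the following further facts from \cite{KV}. For $y\in\hat M^+$ with $\hat\fee(y)<\infty$ and $\beta\in\mathcal D(\hat\delta^{1/2})$,
\begin{equation}\label{rightinv}
\hat\fee((\id\ten\om_\beta)\hat\Gamma(y))=\|\hat\delta^{1/2}\beta\|^2\hat\fee(y).
\end{equation}
Also $\fee\circ\tau_t=\nu^{-t}\fee$, and
\begin{equation}\label{flows}
\tau_t(\hat\lambda(\hat f))=\hat\lambda(\hat f\circ\hat\tau_{-t}),\qquad\sigma_t(\hat\lambda(\hat f))=\hat\lambda\big(\hat f(\hat\delta^{-it}\hat\tau_{-t}(\cdot))\big).
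\end{equation}
Finally, if $\hat f$ is analytic for $\hat\tau$, then $\hat\lambda(\hat f)^*\in\hat\lambda(\hat M_*)$.

\begin{lem}\label{dominate} Let $a=\hat\lambda(\om_{\alpha,\beta})$ with $\beta\in\mathcal D(\hat\delta^{1/2})$. For $\eta\in\Hs$ put $\chi_\eta=(\om_\alpha\ten\om_\eta)\circ\hat\Gamma\in\hat M_*^+$. Then
\[
\om_\eta(T(a^*za))\leq\|\hat\delta^{1/2}\beta\|^2\,\chi_\eta(T(z))\qquad(z\in\BH^+).
\]
In particular, there is a constant $C$ with $\fee(a^*xa)\leq C\fee(x)$ for all $x\in M^+$.\end{lem}

\begin{proof} It suffices to treat $z=\theta_\zeta$ with $\chi_\eta(T(z))<\infty$. Then $a^*za=\theta_{a^*\zeta}$. Choose an orthonormal basis $(e_j)$ and write $W^*(\eta\ten\alpha)=\sum_j\eta_j\ten e_j$, so that $\chi_\eta=\sum_j\om_{\eta_j}|_{\hat M}$.

By (\ref{JJ}), $\hat Ja^*\hat J=(\id\ten\om_{J\beta,J\alpha})(W^*)$. Let $y\in\hat M$ with $\hat\psi(y^*y)\leq1$. Since $(y\ten1)W^*=W^*\hat\Gamma^{\rm op}(y)$,
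\[
\la y\hat Ja^*\zeta,\hat J\eta\ra=\la\hat\Gamma^{\rm op}(y)(\hat J\zeta\ten J\beta),W(\hat J\eta\ten J\alpha)\ra=\sum_j\la y_j\hat J\zeta,\hat J\eta_j\ra,
\]
where $y_j=(\om_{J\beta,Je_j}\ten\id)\hat\Gamma(y)$. Applying $\hat R$ and (\ref{rightinv}), we get
\[
\sum_j\hat\psi(y_j^*y_j)=\hat\psi((\om_{J\beta}\ten\id)\hat\Gamma(y^*y))\leq\|\hat\delta^{1/2}\beta\|^2 .
\]
By Lemma \ref{weight}(i) and the Cauchy--Schwarz inequality,
\[
|\la y\hat Ja^*\zeta,\hat J\eta\ra|\leq\sum_j\hat\psi(y_j^*y_j)^{1/2}\om_{\eta_j}(T(\theta_\zeta))^{1/2}\leq\|\hat\delta^{1/2}\beta\|\,\chi_\eta(T(\theta_\zeta))^{1/2}.
\]
Take the supremum over $y$ and use Lemma \ref{weight}(i) again. The last assertion is the case $z\in M^+$.\end{proof}

\begin{lem}\label{test} Let $h$ be an idempotent state on $C_0(\G)$ and $Q=\lambda(h)$. There exist a positive element $a$ of the form in Lemma \ref{dominate}, with $\fee(a)<\infty$, and a vector $\xi$ such that
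\[
\xi,\,a\xi\in Q\Hs,\qquad\|a\xi\|=1,\qquad\om_\xi|_M\leq C\fee\ \text{ for some }C.
\]
Moreover, $H(\om_{a\xi}|_M,\fee)$ is finite.\end{lem}

\begin{proof} Average a non-zero element of $\hat\lambda(\hat M_*)\cap\N_\fee$ along $\tau$ against a narrow Gaussian. This gives a non-zero $b\in\N_\fee$ with $b,b^*\in\hat\lambda(\hat M_*)$. Since $\hat\lambda(\hat M_*)$ is an algebra and $\hat M$ is in standard form, $b^*b=\hat\lambda(\om_{\alpha_0,\beta_0})$ for some vectors $\alpha_0,\beta_0$. By (\ref{flows}),
\[
a_0=\int_\R e^{-t^2}\sigma_t\tau_{-t}(b^*b)\,dt=\hat\lambda(\om_{\alpha_0,\beta}),\qquad\beta=\int_\R e^{-t^2}\hat\delta^{it}\beta_0\,dt\in\mathcal D(\hat\delta^{1/2}).
\]
Furthermore $a_0\geq0$ and $0<\fee(a_0)<\infty$.

The map $E(x)=(h\ten\id)(W^*(1\ten x)W)$ on $M$ is normal, unital, completely positive and idempotent. By left invariance, $\fee\circ E=\fee$ and $\Lambda(E(x))=Q\Lambda(x)$ for $x\in\N_\fee$. Put $a=E(a_0)$. From $(\Gamma\ten\id)(W^*)=W_{23}^*W_{13}^*$ we get $a=\hat\lambda(\om_{Q\alpha_0,\beta})$. Also $a\geq0$ and $0<\fee(a)<\infty$.

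We have $E(a^2)\geq E(a)^2=a^2$, and both sides have the same finite weight. So $E(a^2)=a^2$, and $a$ lies in the multiplicative domain of $E$. It follows that $aQ=Qa$. Moreover $aQ\neq0$, since $aQ\Lambda(a)=\Lambda(a^2)$.

The vectors $\xi_0\in J\Lambda(\N_\fee)$ are dense, and each satisfies $\om_{\xi_0}|_M\leq C\fee$ for some $C$. Choose one with $\|aQ\xi_0\|=1$ and put $\xi=Q\xi_0$. The Schwarz inequality for $h\ten\id$ gives $QxQ\leq E(x)$ for $x\in M^+$. Hence $\om_\xi|_M\leq C\fee$.

By Lemma \ref{dominate}, $\om_{a\xi}|_M$ is also dominated by a multiple of $\fee$. Finally $\om_{a\xi}(p)\leq\|\xi\|^2\|pa^2p\|$ for projections $p\in M$. So the entropy is finite by Lemma \ref{basic}(iii) and (iv).\end{proof}

\begin{thm}\label{optimal} Let $\G$ be a locally compact quantum group.
\begin{enumerate}
\item[(i)] If $C_0(\G)$ or $C_0(\hat\G)$ has an idempotent state, in particular if $\G$ or $\hat\G$ is co-amenable, then
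\[
\inf\{d(\rho):\rho\text{ admissible}\}=0 .
\]
\item[(ii)] There is an admissible state with $d(\rho)=0$ if and only if $M$ has a normal idempotent state.
\end{enumerate}
\end{thm}

\begin{proof} (i) By Lemma \ref{weight}(iv), the deficit is the same for $\G$ and $\hat\G$. So we may assume that $h$ is an idempotent state on $C_0(\G)$. Take $a=\hat\lambda(\om_{\alpha,\beta})$ and $\xi$ from Lemma \ref{test}, and put $f=\om_{a\xi}|_M$. Below, $C$ denotes constants independent of $n$, while $C_n$ may depend on $n$.

For $v\in Q\Hs$ we have $h((\id\ten\om_v)(W))=\|v\|^2$. Vector states are weak* dense in the state space of $C_0(\G)$, because $M$ is in standard form. So there are unit vectors $\eta_n$ with
\[
\|W(\eta_n\ten v)-\eta_n\ten v\|\to0\qquad\text{for }v=\xi\text{ and }v=a\xi .
\]
After a small perturbation we may assume $\eta_n=b_n\hat\Lambda(c_n)$, with $b_n,c_n$ in the Tomita algebra of $\hat\fee$. Then $\hat\fee(b_nb_n^*)<\infty$ and $\om_{\eta_n}|_{\hat M}\leq C_n\hat\fee$.

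Put $v_n=\Gamma(a)(\eta_n\ten\xi)=W^*(1\ten a)W(\eta_n\ten\xi)$. Both $v_n$ and $Wv_n$ differ from $\eta_n\ten a\xi$ by vectors tending to $0$. We may assume $\|v_n\|^2\geq1/2$. Define states
\[
\rho_n(z)=\|v_n\|^{-2}\la\Gamma^r(z)v_n,v_n\ra=\|v_n\|^{-2}(\om_{\eta_n}\lhd\om_\xi)(aza),
\]
with restrictions $\om_n$ to $M$ and $\hat\om_n$ to $\hat M$. Then
\begin{equation}\label{close}
\|\rho_n-\om_{\eta_n}\lhd f\|\to0\qquad\text{and}\qquad\|\om_n-f\|\to0 .
\end{equation}

We have two uniform bounds. First, $\om_n(p)\leq C\|pa^2p\|$ for projections $p\in M$. Second, $\om_\xi|_M\leq C\fee$ gives $\om_{\eta_n}\lhd\om_\xi\leq C\,\om_{\eta_n}\circ T$. Lemma \ref{basic}(iv) and Lemma \ref{dominate} therefore yield
\begin{equation}\label{tails}
F_{\om_n,\fee}(t)\leq Ce^{-t/2}\qquad\text{and}\qquad\rho_n\leq C\,\chi_{\eta_n}\circ T,
\end{equation}
where $\chi_{\eta_n}(1)=\|\alpha\|^2$.

We check that $\rho_n$ is admissible. Restricting (\ref{tails}) to $M$ gives $\om_n\leq C\fee$, so $H(\om_n,\fee)$ is finite. Left invariance gives $\chi_{\eta_n}\leq C_n\hat\fee$, and so $\rho_n\leq C_n\tr_K$. Thus $H(\rho_n,\tr_K)>-\infty$, and $H(\hat\om_n,\hat\fee)>-\infty$ by Theorem \ref{theorem}.

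For the upper bound, $\Gamma^r(b_n)=b_n\ten1$ gives $\hat\om_n(p)\leq C_n\|pab_nb_n^*ap\|$ for projections $p\in\hat M$. Since $a=a^*=(\id\ten\om_{\beta,\alpha})(W)$, we have $ab_n=(\id\ten\om_{\beta,\alpha})(\hat\Gamma^{\rm op}(b_n)W)$. Hence
\[
ab_nb_n^*a\leq\|\beta\|^2(\om_\alpha\ten\id)\hat\Gamma(b_nb_n^*).
\]
The right-hand side lies in $\hat M$ and has finite $\hat\fee$-weight. By Lemma \ref{basic}(iv), $H(\hat\om_n,\hat\fee)<\infty$.

Now fix $\eps>0$ and put $\chi_n=\om_{\eta_n}|_{\hat M}+\eps\chi_{\eta_n}$. By Lemma \ref{chain} and (\ref{jensen}),
\[
H(\rho_n,\chi_n\circ T)\leq\log(1+\eps\|\alpha\|^2)+H(\rho_n,\hat\om_n\circ T).
\]
With Lemma \ref{deficit} and (\ref{layer}), this gives
\[
d(\rho_n)\leq\eps\|\alpha\|^2+\int_\R\big(F_{\om_n,\fee}(t)-F_{\rho_n,\chi_n\circ T}(t)\big)\,dt .
\]
By (\ref{tails}) and Lemma \ref{basic}(iii), the integrand is at most $C\min(e^{-t/2},\eps^{-1}e^t)$. By (\ref{close}) and Lemma \ref{basic}(ii), it differs by $o(1)$ from
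\[
F_{f,\fee}(t)-F_{\om_{\eta_n}\lhd f,\,\chi_n\circ T}(t),
\]
which is non-positive by (\ref{reverse}). Fatou's lemma gives $\limsup_nd(\rho_n)\leq\eps\|\alpha\|^2$. Since $\eps$ is arbitrary, $d(\rho_n)\to0$.

(ii) Necessity is contained in Theorem \ref{equality}. Conversely, let $h=\om_{\eta_0}|_M$ be a normal idempotent state. Lemma \ref{test} gives a unit vector $\xi_1$, fixed by $\lambda(h)$, such that $f=\om_{\xi_1}|_M$ has finite entropy. Then $\la W(\eta_0\ten\xi_1),\eta_0\ten\xi_1\ra=1$, so $\eta_0$ is fixed by the contraction $\hat\lambda(\om_{\xi_1})$.

Apply Lemmas \ref{cesaro} and \ref{test} to $\hat\G$. They show that $\hat\lambda(\om_{\xi_1})$ also fixes a unit vector $\eta$ for which $H(\om_\eta|_{\hat M},\hat\fee)$ is finite. Then $W(\eta\ten\xi_1)=\eta\ten\xi_1$, and hence $\om_\eta|_M*f=f$. The state $\om_\eta\lhd f$ is admissible, and its deficit is zero by Theorem \ref{equality}.\end{proof}

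Every locally compact group is co-amenable, so the first inequality of Corollary \ref{groups} is optimal for every $G$. Equality is attained by an admissible state exactly when $G$ has a compact open subgroup. The deficit is additive on product states, so optimality also passes to direct products of the quantum groups covered by Theorem \ref{optimal}. We do not know whether the infimum of the deficit vanishes for every locally compact quantum group, and we know no example in which it is positive.

\begin{thebibliography}{00}

\bibitem{Bec} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2) {\bf 102} (1975), 159--182.

\bibitem{BCCRR} M. Berta, M. Christandl, R. Colbeck, J. M. Renes and R. Renner, \emph{The uncertainty principle in the presence of quantum memory}, Nature Phys. {\bf 6} (2010), 659--662.

\bibitem{CV} E. A. Carlen and A. Vershynina, \emph{Recovery map stability for the data processing inequality}, J. Phys. A {\bf 53} (2020), 035204.

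\bibitem{C} A. Connes, \emph{On the spatial theory of von Neumann algebras}, J. Funct. Anal. {\bf 35} (1980), 153--164.

\bibitem{CK} J. Crann and M. Kalantar, \emph{An uncertainty principle for unimodular quantum groups}, J. Math. Phys. {\bf 55} (2014), 081704; arXiv:1404.1276.

\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{Entropy and the uncertainty principle}, Ann. Henri Poincar\'e {\bf 13} (2012), 1711--1717.

\bibitem{GJL} L. Gao, M. Junge and N. LaRacuente, \emph{Entropy uncertainty relations and strong sub-additivity of quantum channels}, arXiv:2301.08402.

\bibitem{Haa} U. Haagerup, \emph{Operator valued weights in von Neumann algebras I, II}, J. Funct. Anal. {\bf 32} (1979), 175--206; {\bf 33} (1979), 339--361.

\bibitem{HP} F. Hiai and D. Petz, \emph{The proper formula for relative entropy and its asymptotics in quantum probability}, Comm. Math. Phys. {\bf 143} (1991), 99--114.

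\bibitem{Hir} I. I. Hirschman Jr., \emph{A note on entropy}, Amer. J. Math. {\bf 79} (1957), 152--156.

\bibitem{JLW} C. Jiang, Z. Liu and J. Wu, \emph{Uncertainty principles for locally compact quantum groups}, J. Funct. Anal. {\bf 274} (2018), 2399--2445.

\bibitem{JRSWW} M. Junge, R. Renner, D. Sutter, M. M. Wilde and A. Winter, \emph{Universal recovery maps and approximate sufficiency of quantum relative entropy}, Ann. Henri Poincar\'e {\bf 19} (2018), 2955--2978.

\bibitem{KS} P. Kasprzak and P. M. So\l tan, \emph{The lattice of idempotent states on a locally compact quantum group}, arXiv:1802.03953.

\bibitem{Kos} H. Kosaki, \emph{Relative entropy of states: a variational expression}, J. Operator Theory {\bf 16} (1986), 335--348.

\bibitem{KV} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. {\bf 33} (2000), 837--934.

\bibitem{KV2} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. {\bf 92} (2003), 68--92.

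\bibitem{LW} Z. Liu and J. Wu, \emph{Uncertainty principles for Kac algebras}, J. Math. Phys. {\bf 58} (2017), 052102; arXiv:1606.00051.

\bibitem{P1} D. Petz, \emph{Sufficient subalgebras and the relative entropy of states of a von Neumann algebra}, Comm. Math. Phys. {\bf 105} (1986), 123--131.

\bibitem{P2} D. Petz, \emph{On certain properties of the relative entropy of states of operator algebras}, Math. Z. {\bf 206} (1991), 351--361.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer--Verlag, Berlin, 2003.

\bibitem{V} S. Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. {\bf 180} (2001), 426--480.

\bibitem{VV} S. Vaes and A. Van Daele, \emph{The Heisenberg commutation relations, commuting squares and the Haar measure on locally compact quantum groups}, in Operator Algebras and Mathematical Physics (Constanta, 2001), Theta, Bucharest, 2003, 379--400.

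\bibitem{WY1} J. Wu and F. Yang, \emph{Sharp Hausdorff--Young inequalities for solvable and semisimple Lie groups}, arXiv:2611.02597.

\bibitem{WY2} J. Wu and F. Yang, \emph{Sharp Hausdorff--Young inequalities for some locally compact quantum groups}, arXiv:2611.05863.

\end{thebibliography}
\end{document}
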